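# A symmetrizer proof of the Flake–Laugwitz–Posur classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flake, Laugwitz and Posur classified the indecomposable objects of the Khovanov–Sazdanovic categories $\mathrm{DCob}_\alpha$ over an arbitrary field and computed their graded Grothendieck rings. We give a short elementary proof of the full theorem. In place of Galois descent for categories, we write down one Young-type symmetrizer over the ground field for each Galois orbit and check two identities.

## 1. The theorem

Let $k$ be a field of characteristic $p\ge 0$. Let
$$\alpha=\sum_{i\ge0}\alpha_it^i=a(t)/q(t),$$
where $a,q\in k[t]$ are coprime and $q(0)=1$. Put $d=\max(\deg a+1,\deg q)$, with $\deg 0=-1$, and $u(t)=t^dq(1/t)$.

Take the $k$-linear category of oriented two-dimensional cobordisms, and write $[n]$ for $n$ circles. Evaluate the closed connected surface of genus $i$ to $\alpha_i$, and impose $u(x)=0$, where $x$ is the cylinder with one handle. The additive idempotent completion of this monoidal category is $\mathcal C=\mathrm{DCob}_\alpha$ [KS].

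The category $\mathcal C$ has finite-dimensional morphism spaces, so it is Krull–Schmidt. The *degree* of an indecomposable object is the least $n$ such that it is a summand of $[n]$. The indecomposables of degree at most $n$ span a subgroup $F_n$ of the additive Grothendieck ring $K_0(\mathcal C)$. With $F_{-1}=0$, this filtration defines $\operatorname{gr}K_0(\mathcal C)$.

For a finite-dimensional algebra, $K_0$ denotes the Grothendieck group of finitely generated projective left modules. Throughout, *partition* means $p$-regular partition, with no condition when $p=0$. The ring
$$\mathrm{Sym}^p=\bigoplus_{n\ge0}K_0(kS_n),$$
with the induction product, has a basis of indecomposable projectives $v_\mu$ indexed by partitions. For $p=0$ it is the ring of symmetric functions.

Let $L$ be a splitting field of $u$, not necessarily separable over $k$. Let $G=\operatorname{Aut}(L/k)$, and let $Z\subset L$ be the set of distinct roots of $u$. Let $\Lambda$ be the $G$-set of tuples of partitions $\lambda=(\lambda(z))_{z\in Z}$, and put $|\lambda|=\sum_z|\lambda(z)|$. The graded ring
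$$\mathcal S=\bigotimes_{z\in Z}\mathrm{Sym}^p$$
has the basis $v_\lambda=\bigotimes_z v_{\lambda(z)}$, and $G$ acts on it by permuting the factors. Hence $\mathcal S^G$ has the basis of orbit sums $v_O=\sum_{\lambda\in O}v_\lambda$, for $O\in\Lambda/G$.

**Theorem.** *There is a bijection $O\mapsto X_O$ from $\Lambda/G$ to the isomorphism classes of indecomposable objects of $\mathrm{DCob}_\alpha$ such that $[X_O]\mapsto v_O$ is an isomorphism of graded rings*
$$\operatorname{gr}K_0(\mathrm{DCob}_\alpha)\;\cong\;\Big(\bigotimes_{z\in Z}\mathrm{Sym}^p\Big)^G .$$
*Moreover, $K_0(\mathrm{DCob}_\alpha)$ itself is isomorphic to the right-hand side as a filtered ring.*

### Previous work

Apart from its last sentence, this is the main theorem of Flake, Laugwitz and Posur [FLP]. It extends results of Deligne [D] and Comes–Ostrik [CO] on $\underline{\mathrm{Rep}}(S_t)$. The proof in [FLP] uses:

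- associated graded categories;
- splitting fields and external tensor products of Krull–Schmidt categories;
- the partial-fraction decomposition of $\mathrm{DCob}_\alpha$ due to Khovanov, Kononov and Ostrik [KKO];
- a Galois descent theorem for categories, applied to equivariant objects constructed over the maximal separable subextension of $L/k$.

Gruber and Tubbenhauer [GT] later studied the simple modules of $\operatorname{End}([n])$ by sandwich cellularity; see also [FST]. The cell theory of Ariki–Koike algebras that they invoke concerns the case where $u$ splits. I know of no proof of the full theorem other than that of [FLP].

### What is new

The proof below uses none of the four tools listed above.

The main difficulty is to realize each orbit sum over $k$, and not merely a multiple of it. For general algebras this is impossible, as the real quaternions show. Lemma 3 is the new step. It realizes the orbit sum as the left ideal generated by one explicit element, whether or not $u$ is separable.

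Lemmas 1 and 2 are known in substance and are proved here directly. Lemma 1 follows the method of [D, CO, FLP]. Lemma 2 is the classical description of modules over wreath products; compare [M] and [FLP]. The last sentence of the Theorem, which is not stated in [FLP], is a by-product.

## 2. Standard facts and notation

**(A) The cobordism basis** [KS, Theorem 1]. *The cobordisms with no closed component and with all components of genus less than $d$ form a basis of $\operatorname{Hom}([m],[n])$.*

Here is the reason. Record the handles on each component as a polynomial in $x$. A closed component carrying $x^ju(x)$ evaluates to the coefficient of $t^{j+d}$ in $q\alpha=a$, which is zero. So, once closed components are evaluated, the tensor ideal generated by $u(x)$ is the span of the cobordisms in which some component with boundary carries a multiple of $u$.

**(B) Symmetric groups** [J, Theorem 11.5]. *The simple $kS_n$-modules $D^\mu$ are indexed by the partitions of $n$ and are absolutely simple.*

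Fix idempotents $e_\mu\in kS_{|\mu|}$ generating their projective covers, so that $\dim e_\mu D^\nu=\delta_{\mu\nu}$. The simple modules of $L[S_{n_1}\times\dots\times S_{n_r}]$ are the outer tensor products of the modules $L\otimes D^{\mu_i}$ with $|\mu_i|=n_i$. Hence the idempotents $e_{\mu_1}\otimes\dots\otimes e_{\mu_r}$ generate its indecomposable projectives, each exactly once.

**(C) Idempotents.** Let $E$ be a finite-dimensional algebra. For an idempotent $e$, write $[e]=[Ee]\in K_0(E)$. We have $Ee\cong Ee'$ if and only if $e=\varphi\psi$ and $e'=\psi\varphi$ for some $\varphi,\psi\in E$. Every idempotent is a sum of orthogonal primitive ones. So any ring homomorphism $\theta$ between such algebras, unital or not, induces a map $[e]\mapsto[\theta(e)]$ on $K_0$.

If $J$ is an ideal, then $Ee\mapsto(E/J)\bar e$ is a bijection from the classes of indecomposable projectives $Ee$ with $e\notin J$ to the classes of indecomposable projective $E/J$-modules. Indeed, both are the projective covers of the simple modules killed by $J$. If $J$ is nilpotent, the condition $e\notin J$ is automatic.

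**Notation.** Put
$$A=k[x]/(u),\qquad R_n=A^{\otimes n}\rtimes S_n,\qquad R_n^L=L\otimes_kR_n,$$
with $R_0=k$. Induction along the juxtaposition maps $R_m\otimes R_n\to R_{m+n}$ makes
$$\mathcal R=\bigoplus_nK_0(R_n)\qquad\text{and}\qquad\mathcal R^L=\bigoplus_nK_0(R_n^L)$$
into graded rings, with $[e][e']=[e\otimes e']$. They are commutative, because $e\otimes e'$ and $e'\otimes e$ are conjugate by a permutation. The group $G$ acts on $R_n^L$ through $L$, and hence on $\mathcal R^L$.

## 3. Reduction to wreath products

**Lemma 1.** *There is an isomorphism of filtered rings $\iota:\mathcal R\to K_0(\mathcal C)$. The map $\operatorname{gr}\iota$ sends the classes of indecomposable projective $R_n$-modules bijectively to the classes of indecomposable objects of degree $n$.*

*Proof.* Let $E=\operatorname{End}([n])$, and let $J$ be the ideal spanned by the endomorphisms that factor through some $[m]$ with $m<n$. Call a component of a cobordism *propagating* if it meets both source and target.

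A cobordism with $m$ propagating components factors through $[m]$. Conversely, a composite of cobordisms $[n]\to[m]\to[n]$ has at most $m$ propagating components, and rewriting it in the basis (A) does not change which boundary circles are connected. So $J$ is spanned by the basis elements with fewer than $n$ propagating components. The other basis elements are permutations with handles on their cylinders, and they span a copy of $R_n$. Thus
$$E=R_n\oplus J .$$

Up to isomorphism, the indecomposable summands $\operatorname{im}e$ of $[n]$ correspond to the indecomposable projectives $Ee$. If such a summand has degree less than $n$, then $e\in J$. Conversely, suppose that $e=\sum_i\varphi_i\psi_i$ with $\psi_i:[n]\to[m_i]$ and $m_i<n$. Then some $e\varphi_i\psi_ie$ is a unit of the local ring $eEe$, so $\operatorname{im}e$ is a summand of $[m_i]$.

By (C), we therefore have an isomorphism
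$$\rho_n:F_n/F_{n-1}\to K_0(E/J)=K_0(R_n),\qquad[\operatorname{im}e]\mapsto[\bar e],$$
which matches the two bases of indecomposables. By additivity, this formula holds for every idempotent $e\in E$.

For idempotents $e\in R_n\subset E$, set $\iota[e]=[\operatorname{im}e]$. This is well defined by (C). It is multiplicative because juxtaposition is the tensor product of $\mathcal C$. It maps $K_0(R_n)$ into $F_n$, and modulo $F_{n-1}$ it is inverse to $\rho_n$. By induction on $n$, it maps $\bigoplus_{m\le n}K_0(R_m)$ bijectively onto $F_n$. ∎

## 4. Over the splitting field

The algebra $L[x]/(u)$ is a product of local rings with residue field $L$, one for each $z\in Z$. Let $c_z$ be their identity elements. Think of $f\in Z^n$ as a colouring of $\{1,\dots,n\}$, and put
$$c_f=c_{f_1}\otimes\dots\otimes c_{f_n}\in L\otimes A^{\otimes n}.$$
These are orthogonal idempotents with sum $1$. They satisfy $sc_fs^{-1}=c_{sf}$ for $s\in S_n$, and $g(c_f)=c_{gf}$ for $g\in G$.

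For $\lambda\in\Lambda$ with $|\lambda|=n$, let $P_\lambda$ be the projective $R_n^L$-module generated by the idempotent
$$\bigotimes_{z\in Z}\big(c_z^{\otimes|\lambda(z)|}\,e_{\lambda(z)}\big).\tag{1}$$
Up to isomorphism, it does not depend on the order of the factors.

**Lemma 2.** *The $P_\lambda$ with $|\lambda|=n$ are the indecomposable projective $R_n^L$-modules, each occurring once. The map $v_\lambda\mapsto[P_\lambda]$ is a $G$-equivariant isomorphism of graded rings $\mathcal S\to\mathcal R^L$.*

*Proof.* The nilradical of $L\otimes A^{\otimes n}$ is $S_n$-stable, so it generates a nilpotent ideal of $R_n^L$. By (C), we may prove the first claim in the quotient $\bar R$, which has basis $\{c_fs: f\in Z^n,\ s\in S_n\}$.

Order $Z$. Each $S_n$-orbit in $Z^n$ contains one weakly increasing $f$, whose stabilizer is a Young subgroup $S_f=\prod_zS_{n_z}$. Choose representatives $s_1=1,s_2,\dots$ of $S_n/S_f$, and write $E_{ij}$ for matrix units. Consider the map
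$$\prod_{f\text{ weakly increasing}}\operatorname{Mat}_{[S_n:S_f]}(LS_f)\longrightarrow\bar R,\qquad \tau E_{ij}\longmapsto s_i\,c_f\tau\,s_j^{-1}\quad(\tau\in S_f).$$
It takes a basis bijectively to a basis. It is multiplicative because $c_fsc_{f'}=0$ unless $sf'=f$. So it is an isomorphism. The idempotent (1) corresponds to $\big(\bigotimes_ze_{\lambda(z)}\big)E_{11}$ in the factor with $n_z=|\lambda(z)|$. The first claim now follows from (B).

For fixed $z$, the non-unital homomorphisms $kS_n\to R_n^L$, $s\mapsto c_z^{\otimes n}s$, respect juxtaposition. They therefore induce a ring homomorphism $\mathrm{Sym}^p\to\mathcal R^L$. Since $\mathcal R^L$ is commutative, the product of these maps over $z\in Z$ is a ring homomorphism $\mathcal S\to\mathcal R^L$. It sends $v_\lambda$ to $[P_\lambda]$, so it is bijective. It is equivariant because $g(c_z)=c_{gz}$ and $g(e_\mu)=e_\mu$. ∎

## 5. The symmetrizer of an orbit

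For $T\subset Z^n$, write $c_T=\sum_{f\in T}c_f$.

**Lemma 3.** *Let $O\subset\Lambda$ be a $G$-orbit of tuples with $|\lambda|=n$. There is an idempotent $e_O\in R_n$ such that*
$$R_n^L\,e_O\cong\bigoplus_{\lambda\in O}P_\lambda .$$

*Proof.* All $\lambda\in O$ have the same nonempty entries, counted with multiplicity. List them as $\mu_1,\dots,\mu_r$, and cut $\{1,\dots,n\}$ into consecutive blocks of sizes $|\mu_1|,\dots,|\mu_r|$. Let $W\subset S_n$ be the group of all permutations that permute blocks carrying equal partitions and preserve the order within each block. Put
$$e=e_{\mu_1}\otimes\dots\otimes e_{\mu_r},\qquad N=\sum_{w\in W}w .$$
Both lie in $kS_n$, and $W$ commutes with $e$.

Suppose that a colouring $f$ is constant on the blocks and gives them distinct colours $z_1,\dots,z_r$. It determines a tuple $\lambda_f\in\Lambda$, with $\lambda_f(z_i)=\mu_i$ and all other entries empty. The idempotent $c_f$ commutes with $e$, and $c_fe$ is the idempotent (1) for $\lambda_f$, up to the order of the factors.

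Let $\Omega$ be the set of such colourings with $\lambda_f\in O$. It is $G$-stable, since $\lambda_{gf}=g\lambda_f$. Define the *symmetrizer*
$$y=c_\Omega\,e\,N .$$

*Step 1: $y$ lies in $R_n$.* The idempotent $c_\Omega$ is fixed by $G$, so its coefficients in a $k$-basis of $A^{\otimes n}$ lie in $L^G$. As $L/k$ is normal, $L^G/k$ is purely inseparable. If $p=0$, then $L^G=k$. If $p>0$, then $c_\Omega=c_\Omega^{p^j}\in A^{\otimes n}$ for large $j$, because $L\otimes A^{\otimes n}$ is commutative. In both cases $y\in R_n$.

*Step 2: $y$ generates the right module over $L$.* The group $W$ acts freely on $\Omega$, because the blocks have distinct colours. Its orbits are the fibres of the surjection $\Omega\to O$, $f\mapsto\lambda_f$. Choose a set $T$ of orbit representatives and put $\varepsilon=c_Te$. This is a sum of orthogonal idempotents $c_fe$, one for each element of $O$, so
$$R_n^L\varepsilon\cong\bigoplus_{\lambda\in O}P_\lambda .$$

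The sets $wT$, for $w\in W$, partition $\Omega$, and
$$N\varepsilon=\sum_{w\in W}c_{wT}\,e\,w .$$
Multiplying on the left by $\varepsilon$ kills all terms with $w\ne1$, so $\varepsilon N\varepsilon=\varepsilon$. Multiplying instead on the right by $N$, and using $wN=N$, gives $N\varepsilon N=y$. Together these yield
$$\varepsilon y\varepsilon=\varepsilon,\qquad y\varepsilon y=y.\tag{2}$$
Hence right multiplication by $\varepsilon$ is an isomorphism $R_n^Ly\to R_n^L\varepsilon$. Its inverse is right multiplication by $y$.

*Step 3: $R_ny$ is generated by an idempotent.* By Step 1, the equation $yhy=y$ in the unknown $h$ is a linear system with coefficients in $k$. By (2) it has a solution over $L$, so it has a solution $h\in R_n$. Then $e_O=hy$ is idempotent, and $R_ne_O=R_ny$ because $y=ye_O$. Step 2 now gives the lemma. ∎

The use of Frobenius in Step 1 is borrowed from [FLP]. Block permutations also occur there, as part of the descent data. Step 3 is the usual argument for von Neumann regular elements.

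## 6. Proof of the Theorem

Identify $\mathcal R^L$ with $\mathcal S$ by Lemma 2. Extension of scalars is a homomorphism of graded rings $\sigma:\mathcal R\to\mathcal S$.

- It is injective, because $L\otimes_kP$ restricts to $P^{\oplus[L:k]}$ and $\mathcal R$ is torsion-free.
- Its image lies in $\mathcal S^G$, because $G$ fixes every idempotent of $R_n$.
- Its image contains $v_O=\sigma[e_O]$ for every orbit $O$, by Lemma 3.

So $\sigma$ is an isomorphism $\mathcal R\to\mathcal S^G$, and the classes $[e_O]$ form a basis of $\mathcal R$.

Let $P$ be an indecomposable projective $R_n$-module. The invariant element $\sigma[P]$ has nonnegative coefficients in the basis $v_\lambda$. Hence $[P]=\sum_Om_O[e_O]$ with all $m_O\ge0$, and Krull–Schmidt forces $P\cong R_ne_O$ for some $O$. Thus the basis of indecomposable projectives is contained in the basis $\{[e_O]\}$, so the two bases are equal.

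By Lemma 1, the object $\operatorname{im}e_O$ has exactly one indecomposable summand $X_O$ of degree $n$, and every indecomposable object arises in this way from exactly one orbit. The required isomorphisms are
$$\sigma\circ(\operatorname{gr}\iota)^{-1}:\operatorname{gr}K_0(\mathcal C)\to\mathcal S^G\qquad\text{and}\qquad\sigma\circ\iota^{-1}:K_0(\mathcal C)\to\mathcal S^G,$$
and the first sends $[X_O]$ to $v_O$. ∎

## 7. Examples

The three factors of $y$ commute, so $y^2=|W|\,y$. If $|W|$ is invertible in $k$, we may take $h=1/|W|$. This gives a closed formula for the primitive idempotent:
$$e_O=\frac1{|W|}\,c_\Omega\,e\,N .$$

In both examples below, $u$ is an irreducible quadratic, $O=\{(\square,\square)\}$, and $W=S_2=\{1,s\}$.

**Over $\mathbb R$, with $u=t^2+1$.** Here $c_\Omega=\tfrac12(1+x_1x_2)$, so $e_O=\tfrac14(1+x_1x_2)(1+s)$.

**Over $\mathbb F_2$, with $u=t^2+t+1$.** Here $y=(x_1+x_2)(1+s)$ has square zero, so it cannot be rescaled to a nonzero idempotent. But $yx_1y=y$, so Step 3 gives $e_O=x_1(x_1+x_2)(1+s)$.
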